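# Conic support measures by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main results of Schneider's paper *Conic support measures*: the local master Steiner formula, and the Hölder continuity of the conic support measures. The first follows, for all closed convex cones at once, from the substitution $x\mapsto a\Pi_Cx+b\Pi_{C^\circ}x$. The second follows from the first by the choice of one test function. The argument also constructs the measures by an explicit formula, so no previous theory of them is needed.

## 1. The theorems

### Notation

A *cone* is a nonempty closed convex cone $C\subseteq\mathbb R^d$. Its polar cone is $C^\circ$ and its nearest-point map is $\Pi_C$. Throughout, $g$ is a standard Gaussian vector in $\mathbb R^d$. The variables $X_j,Y_j$ are independent and chi-square distributed with $j$ degrees of freedom, and $X_0=Y_0=0$.

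Let $S$ be the unit sphere and $\Sigma=S\cup\{0\}$. Put $\hat x=x/|x|$ for $x\ne0$, $\hat0=0$, and
$$N_C(x)=\big(\widehat{\Pi_Cx},\ \widehat{\Pi_{C^\circ}x}\big)\in\Sigma^2 .$$
Schneider [12] uses Borel sets $\eta\subseteq\mathbb R^d\times\mathbb R^d$ that are invariant under positive scaling of each factor. Such sets satisfy $\mathbf 1_\eta(y,z)=\mathbf 1_\eta(\hat y,\hat z)$, so we identify them with the Borel subsets of $\Sigma^2$.

For cones $C,D\ne\{0\}$, the *angular Hausdorff distance* $\delta_a(C,D)$ is the least $\lambda$ such that $\arccos(|\Pi_Dy|/|y|)\le\lambda$ for all $y\in C\setminus\{0\}$, and likewise with $C,D$ interchanged. The sine of this angle is $|y-\Pi_Dy|/|y|$. Hence
$$|y-\Pi_Dy|\le\delta_a(C,D)\,|y|\qquad(y\in C).\tag{1}$$

The *conic support measures* of a polyhedral cone are, for $0\le k\le d$,
$$\Omega_k(C,\eta)=\mathbb P\{\Pi_Cg\text{ lies in the relative interior of a $k$-face of }C,\ \ N_C(g)\in\eta\}.\tag{2}$$
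For general cones they are defined as the extension of (2) that is weakly continuous with respect to $\delta_a$. The existence of this extension will be proved below.

For finite measures on $\Sigma^2$, let $d_{bL}(\mu,\nu)$ be the supremum of $|\int h\,d\mu-\int h\,d\nu|$ over all 1-Lipschitz functions $h:\Sigma^2\to[-1,1]$. For measures concentrated on $S\times S$, this is the bounded Lipschitz distance of [12]. Indeed, a 1-Lipschitz function $S\times S\to[-1,1]$ stays 1-Lipschitz when extended by zero to $\Sigma^2$.

### Statements

**Theorem 1 (local master Steiner formula).** *For every cone $C$, every Borel set $\eta\subseteq\Sigma^2$ and every Borel function $f:[0,\infty)^2\to[0,\infty)$,*
$$\mathbb E\Big[f\big(|\Pi_Cg|^2,|\Pi_{C^\circ}g|^2\big)\,\mathbf 1_\eta(N_C(g))\Big]=\sum_{k=0}^d I_k(f)\,\Omega_k(C,\eta),\tag{3}$$
*where $I_k(f)=\mathbb Ef(X_k,Y_{d-k})$. Both sides may be infinite, with the convention $\infty\cdot0=0$.*

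The number $I_k(f)$ is the left side of (3) for a $k$-dimensional subspace and $\eta=\Sigma^2$. For $j\ge1$, the variable $\sqrt{X_j}$ has density $\omega_j(2\pi)^{-j/2}r^{j-1}e^{-r^2/2}$, where $\omega_j=2\pi^{j/2}/\Gamma(j/2)$. This gives the integral expressions for $I_k(f)$ listed in [12].

**Theorem 2 (Hölder continuity).** *There is a constant $c$, depending only on $d$, such that for all cones $C,D\neq\{0\}$ and all $0\le k\le d$,*
$$d_{bL}\big(\Omega_k(C,\cdot),\Omega_k(D,\cdot)\big)\le c\,\mathbb E|\Pi_Cg-\Pi_Dg|\le c\sqrt d\ \delta_a(C,D)^{1/2}.$$

Theorem 1 is [12, Theorem 3.4]. Theorem 2 contains [12, Theorem 4.1], which is the Hölder bound for $1\le k\le d-1$ and $\delta_a(C,D)\le1$.

### Previous proofs

The measures are due to Glasauer [5], in the spherical setting, and the form (2) is due to Amelunxen [1]. The case $\eta=\Sigma^2$ of Theorem 1 is the master Steiner formula of McCoy and Tropp [9]. They prove it by decomposition into faces and polyhedral approximation, and the recent account in [7] describes the same route.

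The simplest proofs of the two local theorems known to me are those of [12].

* Formula (3) is first obtained for polyhedral cones by adapting [9]. The measures are extended to all cones by adapting Glasauer's arguments on local parallel sets. A further weak continuity lemma gives (3) for bounded continuous $f$, and a last step passes to Borel $f$.
* The Hölder bound follows the scheme of Hug and Schneider [6] for convex bodies, which builds on Chazal, Cohen-Steiner and Mérigot [2]. It uses a lemma of spherical trigonometry on the angle between two projections, Glasauer's result that polarity is a local isometry, and estimates for symmetric differences of parallel sets. The angular Steiner formula is then inverted.

### What is new

The contribution is the proofs. Theorem 1 is reduced to the single computation (6), with no approximation of the cone and no weak convergence. Theorem 2 is reduced to the observation that $\int h\,d\Omega_k(C,\cdot)$ is the expectation of a *globally Lipschitz* function of $(\Pi_Cg,\Pi_{C^\circ}g)$. This removes the spherical trigonometry, the polarity result and the parallel sets. The existence and weak continuity of the measures, which are inputs to the earlier proofs, become consequences.

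There are two by-products. One is the explicit formula (5) for an arbitrary cone. The other is the first inequality of Theorem 2, which makes the measures Lipschitz in the metric $(\mathbb E|\Pi_Cg-\Pi_Dg|^2)^{1/2}$ of Kabluchko [7].

Several ingredients have precedents. Obtaining a Steiner formula by expanding a Jacobian goes back to Weyl [14] and Federer [4]. Takemura and Kuriki [13] scale $C$ and $C^\circ$ separately to express the total masses as mixed volumes, and they compute Jacobians for piecewise smooth cones. A global, one-variable form of (6) appears in [9] as a consequence of the master formula; here the implication is reversed. Test functions that isolate one coefficient are used in [9, Section 8] to prove continuity of the total masses. Inequality (10) appears in [12] with an extra factor of $10$.

### Tools

Besides elementary calculus, convexity and measure theory, we use three textbook facts.

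* **Moreau decomposition** [10]. We have $y=\Pi_Cx$ and $z=\Pi_{C^\circ}x$ if and only if $x=y+z$, $y\in C$, $z\in C^\circ$ and $\langle y,z\rangle=0$. Like all nearest-point maps onto closed convex sets, $\Pi_C$ and $\Pi_{C^\circ}$ are 1-Lipschitz [11, Section 1.2].
* **Change of variables** [3, Chapter 3]. A Lipschitz map $T:\mathbb R^d\to\mathbb R^d$ is differentiable almost everywhere. If it is bijective, then $\int\varphi\,dx=\int(\varphi\circ T)\,|\det T'|\,dx$ for every Borel function $\varphi\ge0$.
* **Laplace uniqueness** [8, Chapter 5]. A finite Borel measure on $[0,\infty)^2$ is determined by its Laplace transform.

## 2. Construction of the measures and proof of Theorem 1

Fix a cone $C$, and write $P=\Pi_C$ and $Q=\Pi_{C^\circ}=\mathrm{Id}-P$.

The map $P$ is the gradient of $\Phi(x)=\max_{y\in C}(\langle x,y\rangle-|y|^2/2)$. Indeed, the maximum is attained at $y=Px$, so
$$\langle Px,v\rangle\le\Phi(x+v)-\Phi(x)\le\langle P(x+v),v\rangle,$$
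and $P$ is continuous. Wherever $P'(x)$ exists, it is therefore a second derivative, and so it is symmetric. Its eigenvalues $\lambda_1,\dots,\lambda_d$ lie in $[0,1]$, since both $P$ and $\mathrm{Id}-P$ are 1-Lipschitz.

For almost every $x$, define $p_0(x),\dots,p_d(x)$ by the polynomial identity
$$\det\big(aP'(x)+bQ'(x)\big)=\prod_{i=1}^d\big(a\lambda_i+b(1-\lambda_i)\big)=\sum_{k=0}^d p_k(x)\,a^kb^{d-k}.\tag{4}$$
The $p_k$ are nonnegative and sum to $1$. They are measurable, being polynomials in the entries of $P'$. Set
$$\Omega_k(C,\eta):=\mathbb E\big[p_k(g)\,\mathbf 1_\eta(N_C(g))\big].\tag{5}$$
We prove both theorems with (5) as the definition. Section 4 checks that these are the usual conic support measures.

**Proof of Theorem 1.** Let $\sigma,\tau\ge0$, and put
$$a=(1+2\sigma)^{-1/2},\qquad b=(1+2\tau)^{-1/2},\qquad T=aP+bQ .$$
By the Moreau decomposition, $P\circ T=aP$ and $Q\circ T=bQ$. Hence $T$ is a Lipschitz bijection with inverse $a^{-1}P+b^{-1}Q$, and $N_C\circ T=N_C$. Using $|x|^2=|Px|^2+|Qx|^2$ and substituting $Tx$ for $x$, we get
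$$\begin{aligned}
\mathbb E\Big[e^{-\sigma|Pg|^2-\tau|Qg|^2}\mathbf 1_\eta(N_C(g))\Big]
&=(2\pi)^{-d/2}\int\exp\Big(-\frac{|Px|^2}{2a^2}-\frac{|Qx|^2}{2b^2}\Big)\mathbf 1_\eta(N_C(x))\,dx\\
&=(2\pi)^{-d/2}\int e^{-|x|^2/2}\,\mathbf 1_\eta(N_C(x))\,\det T'(x)\,dx\\
&=\sum_{k=0}^d a^kb^{d-k}\,\Omega_k(C,\eta).
\end{aligned}\tag{6}$$
Since $a^kb^{d-k}=\mathbb Ee^{-\sigma X_k-\tau Y_{d-k}}$, this is (3) for $f(r,s)=e^{-\sigma r-\tau s}$.

For fixed $\eta$, each side of (3) is the integral of $f$ against a finite measure on $[0,\infty)^2$. By (6), these two measures have the same Laplace transform, so they are equal. ∎

We record where the measures are concentrated:
$$\Omega_0\text{ on }\{0\}\times S,\qquad \Omega_k\text{ on }S\times S\quad(0<k<d),\qquad\Omega_d\text{ on }S\times\{0\}.\tag{7}$$
To see this, let $\eta$ be the complement of the set in question. Let $f(r,s)$ be the indicator of $\{r=0,s>0\}$, $\{r>0,s>0\}$ or $\{r>0,s=0\}$, respectively. Then the left side of (3) vanishes, while $I_k(f)=1$.

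## 3. Proof of Theorem 2

**Step 1: isolating $\Omega_k$.** The matrix with entries $\mathbb Ee^{-mX_j}=(1+2m)^{-j/2}$, $0\le m,j\le d$, is an invertible Vandermonde matrix. So there are linear combinations $\psi_0,\dots,\psi_d$ of the functions $1,e^{-r},\dots,e^{-dr}$ with
$$\mathbb E\psi_k(X_j)=\mathbf 1\{j=k\}\qquad(0\le j,k\le d).\tag{8}$$
The functions $w_k(y)=\psi_k(|y|^2)$ on $\mathbb R^d$ satisfy $|w_k|\le M$ and are $M$-Lipschitz, for some $M$ depending only on $d$. Taking $j=0$ in (8) shows that $w_k(0)=0$ for $k\ge1$.

Fix $k$ and a 1-Lipschitz function $h:\Sigma^2\to[-1,1]$. If $k=0$, replace $h(u,v)$ by $h(0,v)$. If $k=d$, replace it by $h(u,0)$. By (7), this does not change $\int h\,d\Omega_k$ for any cone.

By linearity and approximation by simple functions, (3) holds for bounded Borel $f$ and with $h$ in place of $\mathbf 1_\eta$. Choose $f(r,s)=\psi_k(r)\psi_{d-k}(s)$, so that $I_j(f)=\mathbf 1\{j=k\}$. Then, for every cone $C$,
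$$\int h\,d\Omega_k(C,\cdot)=\mathbb EF(\Pi_Cg,\ g-\Pi_Cg),\qquad F(y,z):=w_k(y)\,w_{d-k}(z)\,h(\hat y,\hat z).\tag{9}$$

**Step 2: $F$ is $3M^2$-Lipschitz in each variable.** By symmetry, it suffices to treat $y$. If $k=0$, then $h$ does not depend on its first argument and the claim is clear. If $k\ge1$, then $|w_k(y)|\le M|y|$. Moreover, for all $y,y'\in\mathbb R^d$,
$$|y|\,|\hat y-\hat y'|=\big|\,y-y'+(|y'|-|y|)\,\hat y'\,\big|\le2|y-y'| .$$
Hence
$$|F(y,z)-F(y',z)|\le M\Big(|w_k(y)-w_k(y')|+|w_k(y)|\,|\hat y-\hat y'|\Big)\le3M^2|y-y'| .$$
Subtracting (9) for $D$ from (9) for $C$ now gives the first inequality of the theorem, with $c=6M^2$.

**Step 3: comparing the projections.** Put $\delta=\delta_a(C,D)$. Let $x=y+z=y'+z'$ be the Moreau decompositions of $x$ for $C$ and for $D$. Since $z'\in D^\circ$, inequality (1) gives
$$\langle y,z'\rangle\le\langle y-\Pi_Dy,z'\rangle\le\delta|y||z'| .$$
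In the same way, $\langle y',z\rangle\le\delta|y'||z|$. Therefore
$$|y-y'|^2=\langle y-y',z'-z\rangle=\langle y,z'\rangle+\langle y',z\rangle\le\delta\big(|y||z'|+|z||y'|\big)\le\delta|x|^2,\tag{10}$$
where the last step is the Cauchy–Schwarz inequality in $\mathbb R^2$. Thus
$$\mathbb E|\Pi_Cg-\Pi_Dg|\le\sqrt\delta\ \mathbb E|g|\le\sqrt{d\,\delta}.\qquad ∎$$

## 4. The measures (5) are the conic support measures

Let $C$ be polyhedral, let $G$ be a $k$-face with linear span $L$, and let $A_G=\{x:Px\in\operatorname{relint}G\}$. For $x\in A_G$, the linear form $\langle\cdot,Qx\rangle$ is nonpositive on $G$ and vanishes at the relative interior point $Px$. It therefore vanishes on $L$. Together with the Moreau decomposition, this shows that
$$A_G=\operatorname{relint}G+(C^\circ\cap L^\perp),\qquad P=\Pi_L\ \text{ on }A_G .$$
The set $A_G$ is thus convex, so its boundary is a null set. In its interior $P'=\Pi_L$, and the determinant in (4) is $a^kb^{d-k}$.

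The finitely many sets $A_G$, over all faces $G$, partition $\mathbb R^d$. So $p_k(x)$ is almost everywhere the indicator that $Px$ lies in the relative interior of a $k$-face. Hence (5) agrees with (2) for polyhedral cones.

By Section 3, the measures (5) are weakly continuous in $C$, because Lipschitz functions are uniformly dense among the continuous functions on $\Sigma^2$. Polyhedral cones are dense for $\delta_a$: take the positive hull of a finite $\varepsilon$-net in $C\cap S$. So (5) is the unique weakly continuous extension of (2). This completes the proofs of Theorems 1 and 2 as stated. ∎

**Remark.** One may instead define $\Omega_1,\dots,\Omega_d$ as the coefficients in the angular Steiner formula [12, Theorem 3.3]. This gives the same measures. For $0\le\lambda<\pi/2$, take $f(r,s)=\mathbf 1\{r>0,\ s\le r\tan^2\lambda\}$ in (3). The left side becomes the Gaussian measure of the local angular parallel set. On the right, $I_0(f)=0$ and $I_d(f)=1$, and polar coordinates give
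$$I_k(f)=\frac{\omega_k\omega_{d-k}}{\omega_d}\int_0^\lambda\cos^{k-1}\theta\,\sin^{d-k-1}\theta\,d\theta\qquad(0<k<d).$$
This is the angular Steiner formula. It determines its coefficients, since $I_k(f)$ vanishes at $\lambda=0$ to order exactly $d-k$ for $1\le k\le d$. Finally, $f(r,s)=\mathbf 1\{r=0\}$ gives $\Omega_0(C,\eta)=\mathbb P\{g\in C^\circ,\ (0,\hat g)\in\eta\}$.
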